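# A short route to Malliavin calculus for signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber, Rey and Sotnikov computed the Malliavin derivative of the signature of an Itô process. From it they deduced an integration-by-parts formula whose weight is an explicit rational function of the Brownian signature. We give shorter proofs of both theorems, and show that the second does not depend on the first. The weight follows from two observations: the number operator is diagonal on iterated Itô integrals, and two adjacent letters in a shuffle come either from the same word or from different words. For the derivative formula, we pass to Itô form before differentiating, so that no differentiation theory for Stratonovich integrals has to be built.

**Mathematics Subject Classification:** 60H07, 60L10.

**Keywords:** Path signatures, number operator, carré du champ, integration by parts.

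## 1. Introduction

Since Fournié et al. (1999), sensitivities of expectations have often been computed through identities of the form
$$
\mathbb E[f'(G)F]=\mathbb E[f(G)\pi_T]. \tag{1.1}
$$
Such an identity is useful when the weight $\pi_T$ can be evaluated. Abi Jaber, Rey and Sotnikov (2026), cited below as [ARS], obtain an explicit weight when $G$ is a linear functional of the time-augmented Brownian signature and $F$ is a ratio of two such functionals. This is their Theorem 6.8, the goal of their paper. Its starting point is their Theorem 4.4, a formula for the Malliavin derivative of the signature of an Itô process. We prove both.

The argument of [ARS] has four stages.

1. Stratonovich integrals are differentiated through their Riemann sums.
2. The signature equation is differentiated and solved, which produces signatures with inserted letters.
3. Products of these objects are integrated in time. This identifies the scalar product of two Malliavin derivatives with an operation $\diamond$ on words.
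4. The Ornstein–Uhlenbeck semigroup is computed from a conditioned equation, and then differentiated to obtain the divergence.

The final weight, however, involves only operations on words. This suggests a question:

<p align="center"><em>Can the weight be found without computing the Malliavin derivative of the signature?</em></p>

It can. The weight is determined by the number operators $\delta^i\mathbf D^i$, because the scalar product of two derivatives is given by their carré du champ. We read these operators off the Itô form of the signature equation (Proposition 5.1). A counting argument identifies the carré du champ with $\diamond$ (Lemma 6.1). These two statements replace all four stages.

For the derivative formula itself, we keep the plan of [ARS], which is to differentiate the signature equation and vary the constant. Carrying it out in Itô form removes their Appendix A, as well as the equation for the inverse signature. We use the classical Itô–Stratonovich conversion of Nualart and Pardoux (1988) only as stated, whereas [ARS] extend its proof to integrands depending on a parameter.

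Several ingredients are known. The expansion of Stratonovich iterated integrals in Itô ones appears in Ben Arous (1989). For its algebraic forms, see Hoffman (2000), Bruned, Curry and Ebrahimi-Fard (2018), and the translation maps of Bruned et al. (2019). Cass and Ferrucci (2024) compute the chaos expansion of more general Gaussian signatures. Building Malliavin calculus on the generator is the viewpoint of Stroock (1981).

The closest precedents are two side results of [ARS]. Their Remark 5.16 notes that the semigroup is diagonal on the Itô signature. Their Proposition 6.6 contains the identity of our Lemma 6.1, which they deduce from stage 3 to speed up computations. Our contribution is to prove that identity directly and reverse the order of the argument.

**Outline.** Section 2 fixes notation and summarizes the results. Section 3 states the textbook facts we use. Section 4 proves the derivative formula. Sections 5 and 6 prove the integration-by-parts formula and are independent of Section 4. No result of [ARS] is used.

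## 2. Summary of main results

### 2.1 Notations

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its completed natural filtration. Put $\widehat W_t=(t,W_t)$, with components indexed by $0,\dots,d$.

**Words.** The spaces $T(\mathbb R^n)$ and $T((\mathbb R^n))$ consist of the finite and the formal linear combinations of words in $n$ letters. The pairing $\langle\cdot,\cdot\rangle$ makes the words orthonormal. We write the tensor product as concatenation, with unit $\varnothing$. The number of occurrences of the letter $\mathbf i$ in a word $v$ is $|v|_i$. The shuffle $v\sqcup\!\sqcup v'$ is the sum of all interleavings of $v$ and $v'$, counted with multiplicity.

Following [ARS], define
$$
\mathbf\Lambda_i v=|v|_i\,v,\qquad \mathbf\Psi^{w}_{u}v=\sum_{v=pwq}puq,\qquad
v\diamond_i v'=\sum_{v=p\mathbf iq}\ \sum_{v'=p'\mathbf iq'}(p\sqcup\!\sqcup p')\,\mathbf 0\,(q\sqcup\!\sqcup q'),
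$$
and extend by linearity. The sums run over factorizations into possibly empty words $p,q,p',q'$. The operator $\mathbf\Lambda_i$ is symmetric. The transpose of $\mathbf\Psi^w_u$ is $\mathbf\Psi^u_w$, because $\langle\mathbf\Psi^w_uv,v'\rangle$ counts the pairs $(p,q)$ with $v=pwq$ and $v'=puq$.

**Path signature.** The signature of a continuous semimartingale $X$ is defined level by level by
$$
d\mathbb X_t=\mathbb X_t\circ dX_t,\qquad \mathbb X_0=\varnothing. \tag{2.1}
$$
Each coordinate of $\mathbb X_t^{-1}=\sum_{n\ge0}(\varnothing-\mathbb X_t)^n$ is a polynomial in those of $\mathbb X_t$, and hence a semimartingale. By Chen's identity, the signature over $[s,t]$ is $\mathbb X_{s,t}=\mathbb X_s^{-1}\mathbb X_t$. The Stratonovich product rule gives the usual shuffle property (cf. Lyons, Caruana and Lévy, 2007, Theorem 2.15):
$$
\langle\ell,\mathbb X_t\rangle\langle\ell',\mathbb X_t\rangle=\langle\ell\sqcup\!\sqcup\ell',\mathbb X_t\rangle. \tag{2.2}
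$$
The signature of $\widehat W$ is $\widehat{\mathbb W}$, and we abbreviate
$$
[\ell]:=\langle\ell,\widehat{\mathbb W}_T\rangle,\qquad \ell\in T(\mathbb R^{d+1}).
$$
The class $\mathcal R$ consists of the ratios $[\ell_1]/[\ell_2]$ with $[\ell_2]\neq0$ a.s. It is an algebra by (2.2).

**Malliavin operators.** Let $H=L^2([0,T],\mathbb R^d)$. We write $\mathbf D=(\mathbf D^1,\dots,\mathbf D^d)$ for the Malliavin derivative and $\delta$ for its adjoint. For a scalar process $u$, set $\delta^i(u)=\delta(ue_i)$. The Sobolev spaces are $\mathbb D^{k,2}$, and $\mathbb L^{k,2}=L^2([0,T],\mathbb D^{k,2})$. These operators act on tensors coordinatewise.

### 2.2 Main results

**Signatures of Itô processes.** Let $dX=\sum_{k=0}^d a^k\circ d\widehat W^k$. Under the hypotheses of [ARS], Theorem 4.4 gives
$$
\mathbf D^i_s\mathbb X_t=\mathbb X_s\,a^i_s\,\mathbb X_{s,t}+\sum_{k=0}^d\int_s^t\mathbb X_u\,\big(\mathbf D_s^ia^k_u\circ d\widehat W^k_u\big)\,\mathbb X_{u,t},\qquad s\le t. \tag{2.3}
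$$
The expression in parentheses is the differential of the semimartingale $\int_s^\cdot\mathbf D^i_sa^k_u\circ d\widehat W_u^k$. As in [ARS, Remark 4.6], one writes $\mathbb X_{u,t}=\mathbb X_u^{-1}\mathbb X_t$ and takes $\mathbb X_t$ outside the integral.

**Integration by parts.** Proposition 5.1 and Corollary 6.2 give
$$
\delta^i\mathbf D^i[\ell]=\big[(\mathbf\Lambda_i-\mathbf\Psi^{\mathbf{ii}}_{\mathbf 0})\ell\big], \tag{2.4}
$$
$$
\int_0^T\mathbf D^i_s[\ell]\;\mathbf D^i_s[\ell']\,ds=[\ell\diamond_i\ell']. \tag{2.5}
$$
Theorem 6.3 deduces (1.1), with the same weight $\pi_T\in\mathcal R$ as in [ARS] and one hypothesis fewer.

## 3. Properties of the Malliavin operators

The references in (F1)–(F5) are to Nualart (2006). The last two facts are used only in Section 4.

**(F1) Chain rule and locality** (Propositions 1.2.3 and 1.3.16). Let $\Phi=(\Phi_1,\dots,\Phi_n)$ have components in $\mathbb D^{1,2}$, and let $\varphi$ be $C^1$ with bounded gradient. Then $\varphi(\Phi)\in\mathbb D^{1,2}$ and $\mathbf D\varphi(\Phi)=\sum_j\partial_j\varphi(\Phi)\mathbf D\Phi_j$. If two elements of $\mathbb D^{1,2}$ agree on an event, so do their derivatives.

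**(F2) Divergence of a product** (Proposition 1.3.3). Let $\Phi\in\mathbb D^{1,2}$ and $u\in\operatorname{Dom}\delta$. Then $\Phi u\in\operatorname{Dom}\delta$ and
$$
\delta(\Phi u)=\Phi\,\delta(u)-\langle\mathbf D\Phi,u\rangle_H,
$$
provided $\Phi u$ and the right-hand side are square integrable.

**(F3) Multiple integrals** (Propositions 1.2.7 and 1.3.7). View $W$ as a white noise on $[0,T]\times\{1,\dots,d\}$, with multiple integrals $I_n$. For square-integrable kernels $\phi$ and $\psi$, with $\phi$ symmetric,
$$
\mathbf D_xI_n(\phi)=nI_{n-1}(\phi(\cdot,x)),\qquad \delta\big(x\mapsto I_{n-1}(\psi(\cdot,x))\big)=I_n(\widetilde\psi),
$$
where $\widetilde\psi$ is the symmetrization of $\psi$. By hypercontractivity (Theorem 1.4.1) and Minkowski's inequality, $I_n(\phi)$ and $\|\mathbf DI_n(\phi)\|_H$ have moments of all orders.

**(F4) Derivative of an Itô process** (Lemma 1.3.4). Call $Y$ *regular* if $Y_0$ is constant and $dY=\beta\,dt+\sum_{k=1}^dy^k\,dW^k$ with adapted $\beta,y^k\in\mathbb L^{1,2}$. Then $Y\in\mathbb L^{1,2}$. For a.e. $s$, its derivative has the version
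$$
\mathbf D^i_sY_t=y^i_s+\int_s^t\mathbf D^i_s\beta_u\,du+\sum_{k=1}^d\int_s^t\mathbf D^i_sy^k_u\,dW^k_u,\qquad t\in[s,T].
$$
We always use this version, which is continuous in $t$.

**(F5) Itô–Stratonovich conversion** (Theorem 3.1.1). Say that $c$ *has a trace* $\mathbf D^+c\in L^2(\Omega\times[0,T],\mathbb R^d)$ if $c$ is adapted, $c\in\mathbb L^{1,2}$, and
$$
\lim_{n\to\infty}\int_0^T\sup_{s<u<T,\ u-s\le1/n}\mathbb E\big|\mathbf D_sc_u-(\mathbf D^+c)_s\big|^2\,ds=0. \tag{3.1}
$$
Then the Stratonovich integral of $c$ exists as a limit of Riemann sums, and
$$
\int_0^tc_u\circ dW^k_u=\int_0^tc_u\,dW^k_u+\frac12\int_0^t(\mathbf D^{+,k}c)_u\,du.
$$
The left trace $\mathbf D^-c$ in the general theorem vanishes here, since $\mathbf D_sc_u=0$ for $u<s$. The process $\mathbf D^+c$ is adapted, by right-continuity of the filtration.

We record one consequence of (F1).

**Lemma 3.1.** *The chain rule holds for a polynomial $\varphi$ whenever $\Phi_1,\dots,\Phi_n$ and $\varphi(\Phi)$ belong to $\mathbb D^{1,2}$.*

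*Proof.* Choose $\varphi_R\in C_c^\infty$ equal to $\varphi$ on $\{|x|<R\}$. Applying (F1) to $\varphi_R$ gives the formula on the event $\{|\Phi|<R\}$. Let $R\to\infty$. ∎

## 4. Malliavin derivative of an Itô process signature

We first prove the formula in Itô form, where neither traces nor second derivatives appear.

**Proposition 4.1.** *Let $dX=b\,dt+\sum_{k=1}^da^k\,dW^k$ with $X_0$ constant. Suppose that every coordinate of $\mathbb X$ is regular. Then, for a.e. $(\omega,s,t)$ with $s\le t$,*
$$
\mathbf D^i_s\mathbb X_t=\mathbb X_sa^i_s\mathbb X_{s,t}+\Big(\int_s^t\mathbb X_u\,(\circ\, d_u\mathbf D^i_sX_u)\,\mathbb X_u^{-1}\Big)\mathbb X_t. \tag{4.1}
$$

*Proof.* The process $X$ is regular, since $X-X_0$ is the first level of $\mathbb X$. By (2.1), $\mathbb X$ has diffusion coefficients $\sigma^k=\mathbb Xa^k$ and drift $\mathbb Xb+\frac12\sum_k\sigma^ka^k$.

Write a prime for $\mathbf D^i_s$. By (F4) and Lemma 3.1, we have $\mathbb X'_s=\mathbb X_sa_s^i$ and, on $[s,T]$,
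$$
\begin{aligned}
d\mathbb X'={}&\Big(\mathbb X'b+\tfrac12\sum_k(\sigma^k)'a^k\Big)dt+\sum_k\mathbb X'a^k\,dW^k\\
&+\Big(\mathbb Xb'+\tfrac12\sum_k\sigma^k(a^k)'\Big)dt+\sum_k\mathbb X(a^k)'\,dW^k.
\end{aligned}
$$
The diffusion coefficients of $\mathbb X'$ and $X'$ are $(\sigma^k)'$ and $(a^k)'$. So the first line is $\mathbb X'\circ dX$ and the second is $\mathbb X\circ dX'$.

Put $Q=\mathbb X'\mathbb X^{-1}$. The product rule for $\mathbb X'=Q\mathbb X$ gives $d\mathbb X'=(\circ\, dQ)\mathbb X+\mathbb X'\circ dX$. Comparing the two expressions for $d\mathbb X'$ yields $dQ=\mathbb X(\circ\, dX')\mathbb X^{-1}$. Integrate from $s$ to $t$ and multiply on the right by $\mathbb X_t$. ∎

It remains to translate the Stratonovich hypotheses of [ARS] into this setting. The following is their Assumption 4.1, for a family $(c^0,\dots,c^d)$ of adapted scalar processes. We omit their conditions on $\mathbf D^-$, which are automatic for adapted processes.

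**Assumption 4.2.** We have $c^0\in\mathbb L^{1,2}$. For $k\ge1$, the process $c^k$ belongs to $\mathbb L^{2,2}$, has a trace $\mathbf D^+c^k\in\mathbb L^{1,2}$, and satisfies
$$
\lim_{n\to\infty}\int_0^T\!\!\int_0^T\sup_{s<u<T,\ u-s\le1/n}\mathbb E\big|\mathbf D_s\mathbf D_rc^k_u-\mathbf D_r(\mathbf D^+c^k)_s\big|^2\,ds\,dr=0. \tag{4.2}
$$

By (F5), the process $\sum_{k=0}^d\int_0^\cdot c^k\circ d\widehat W^k$ is then regular, with drift $c^0+\frac12\sum_{k\ge1}\mathbf D^{+,k}c^k$.

The next lemma justifies an associativity rule that [ARS] use implicitly.

**Lemma 4.3.** *Let $Y$ be regular, and suppose that $c$ and $Yc$ have traces. Then $\int Yc\circ dW^k=\int Y\circ dZ$, where $Z=\int c\circ dW^k$.*

*Proof.* Let $y=(y^1,\dots,y^d)$ be the diffusion coefficient of $Y$. Lemma 3.1 gives
$$
\mathbf D_s(Y_uc_u)=c_u\mathbf D_sY_u+Y_u\mathbf D_sc_u.
$$
Average over $u\in(s,(s+1/n)\wedge T)$ and let $n\to\infty$. As $u\downarrow s$, we have $Y_u\to Y_s$ and $\mathbf D_sY_u\to y_s$. The average of $|c_u-c_s|$ tends to zero a.e., by Lebesgue's differentiation theorem. The average of $|\mathbf D_sc_u-(\mathbf D^+c)_s|$ tends to zero in $L^2(\mathbb P\otimes ds)$ by (3.1), and likewise for $Yc$.

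Passing to the limit in measure gives $\mathbf D^+(Yc)=cy+Y\mathbf D^+c$. By (F5), this is the claim. ∎

**Theorem 4.4** ([ARS, Theorem 4.4]). *Let $dX=\sum_{k=0}^da^k\circ d\widehat W^k$, with $X_0$ constant and adapted $\mathbb R^m$-valued coefficients. Suppose that $(\mathbb Xa^k)_{k=0,\dots,d}$ satisfies Assumption 4.2 in each coordinate. Then every coordinate of $\mathbb X$ belongs to $\mathbb L^{1,2}$, and (2.3) holds for a.e. $(\omega,s,t)$ with $s\le t$.*

*Proof.* **Step 1. Regularity.** The coordinate $\mathbb X^\varnothing=1$ is regular. If $\mathbb X^v$ is regular, Lemma 4.3 gives
$$
\mathbb X^{v\mathbf j}=\int\mathbb X^v\circ dX^j=\sum_{k=0}^d\int\mathbb X^va^{k,j}\circ d\widehat W^k,
$$
which is regular by Assumption 4.2. By induction, all coordinates are regular. They therefore belong to $\mathbb L^{1,2}$, and (4.1) holds.

**Step 2. The derivative of $X$.** The coefficients $a^k$ satisfy Assumption 4.2, being the first level of $\mathbb Xa^k$. The inner integral in (4.2) is nonincreasing in $n$, so it tends to zero for a.e. $r$. Hence, for a.e. $r$ and each $k\ge1$, the adapted process $\mathbf D^i_ra^k\in\mathbb L^{1,2}$ has trace $\mathbf D^i_r\mathbf D^+a^k$. Applying (F4) and then (F5), we obtain
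$$
d_u\mathbf D^i_rX_u=\mathbf D^i_ra^0_u\,du+\sum_{k=1}^d\Big(\mathbf D^i_ra^k_u\,dW^k_u+\tfrac12\mathbf D^i_r(\mathbf D^{+,k}a^k)_u\,du\Big)=\sum_{k=0}^d\mathbf D^i_ra^k_u\circ d\widehat W^k_u.
$$
Substituting in (4.1) gives (2.3). ∎

Step 2 uses only the hypothesis on $(a^k)_k$, so it also proves [ARS, Theorem 4.3].

*Remark 4.5.* For $X=\widehat W$, Proposition 4.1 suffices. The Itô coefficients of each coordinate of $\widehat{\mathbb W}$ are linear combinations of lower-level coordinates, so regularity follows by induction from (F4). Hence $\mathbf D^i_s\widehat{\mathbb W}_t=\widehat{\mathbb W}_s\,\mathbf i\,\widehat{\mathbb W}_{s,t}$. The last factor depends only on increments after $s$, so a further derivative at an earlier time acts on the first factor alone. Iterating gives
$$
\mathbf D^{i_1}_{s_1}\cdots\mathbf D^{i_n}_{s_n}\widehat{\mathbb W}_t=\widehat{\mathbb W}_{s_1}\,\mathbf i_1\,\widehat{\mathbb W}_{s_1,s_2}\cdots\mathbf i_n\,\widehat{\mathbb W}_{s_n,t}
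$$
for a.e. $s_1<\dots<s_n<t$.

## 5. Malliavin calculus for $\widehat{\mathbb W}$

### 5.1 The number operator

Set $g_0=\mathbf 0+\frac12\sum_{j=1}^d\mathbf{jj}$, and $g_j=\mathbf j$ for $j\ge1$. The Itô form of (2.1) is
$$
d\widehat{\mathbb W}_t=\sum_{k=0}^d\widehat{\mathbb W}_t\,g_k\,d\widehat W^k_t.
$$
For a word $v=\mathbf k_1\cdots\mathbf k_l$, put $g_v=g_{k_1}\cdots g_{k_l}$, and let $\mathbb I^v_t$ be the iterated *Itô* integral of $\widehat W$ indexed by $v$. Iterating the equation gives
$$
\widehat{\mathbb W}_t=\sum_v\mathbb I^v_t\,g_v. \tag{5.1}
$$
The sum is finite in each coordinate, because $g_v$ contains no word shorter than $v$.

**Proposition 5.1.** *For $\ell\in T(\mathbb R^{d+1})$, the variable $[\ell]$ is a finite sum of multiple Wiener integrals, and (2.4) holds.*

*Proof.* Write $v=\mathbf 0^{r_0}\mathbf i_1\mathbf 0^{r_1}\cdots\mathbf i_n\mathbf 0^{r_n}$ with $i_1,\dots,i_n\ge1$. Integrating out the time variables gives
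$$
\mathbb I^v_t=\int_{0<s_1<\dots<s_n<t}\ \prod_{j=0}^n\frac{(s_{j+1}-s_j)^{r_j}}{r_j!}\ dW^{i_1}_{s_1}\cdots dW^{i_n}_{s_n},\qquad s_0=0,\quad s_{n+1}=t.
$$
With (5.1), this proves the first claim. Moreover, $\mathbb I^v_t=I_n(\phi)$, where the symmetric kernel $\phi$ vanishes unless exactly $|v|_i$ of its arguments lie in $E_i=[0,T]\times\{i\}$. The symmetrization of $n\,1_{E_i}(x_n)\,\phi(x_1,\dots,x_n)$ is therefore $|v|_i\,\phi$. By (F3),
$$
\delta^i\mathbf D^i\,\mathbb I^v_t=|v|_i\,\mathbb I^v_t.
$$

Now let $\mathbf N_i=\mathbf\Lambda_i-\mathbf\Psi^{\mathbf 0}_{\mathbf{ii}}$. This operator acts on one letter at a time, so it is a derivation for concatenation. It sends $\mathbf i$ to $\mathbf i$, sends $\mathbf 0$ to $-\mathbf{ii}$, and annihilates the other letters. In particular,
$$
\mathbf N_ig_0=-\mathbf{ii}+\tfrac12\cdot2\,\mathbf{ii}=0,
$$
and hence $\mathbf N_ig_v=|v|_i\,g_v$.

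Thus $\delta^i\mathbf D^i$ and $\mathbf N_i$ multiply each term of (5.1) by the same number, and
$$
\delta^i\mathbf D^i\,\widehat{\mathbb W}_t=\mathbf N_i\widehat{\mathbb W}_t.
$$
Pairing with $\ell$ and transposing gives (2.4). ∎

### 5.2 The Ornstein–Uhlenbeck semigroup

The same comparison gives the semigroup of [ARS, Theorem 5.14], although we do not need it below. Fix $\kappa\in\mathbb R^d_+$ and put $\rho_i=e^{-\kappa_i\vartheta}$. Let $B^i=\rho_iW^i+\sqrt{1-\rho_i^2}\,W^{\perp,i}$, where $W^\perp$ is an independent copy of $W$. Define $\mathbf T^\kappa_\vartheta\Phi(W)=\mathbb E[\Phi(B)\mid W]$, with generator $\mathbf L^\kappa$. Finally, set $\rho^v=\prod_i\rho_i^{|v|_i}$ and $\mathbf Jv=\rho^vv$.

**Corollary 5.2.** *We have*
$$
\mathbf T^\kappa_\vartheta\widehat{\mathbb W}_t=\exp\Big(\sum_{i=1}^d\frac{1-\rho_i^2}{2}\mathbf\Psi^{\mathbf 0}_{\mathbf{ii}}\Big)\mathbf J\,\widehat{\mathbb W}_t,\qquad 
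\mathbf L^\kappa\widehat{\mathbb W}_t=\sum_{i=1}^d\kappa_i\big(\mathbf\Psi^{\mathbf 0}_{\mathbf{ii}}-\mathbf\Lambda_i\big)\widehat{\mathbb W}_t.
$$

*Proof.* Expand $\mathbb I^v_t(B)$ multilinearly. Every term containing $dW^\perp$ is orthogonal to all the chaoses of $W$, so $\mathbf T^\kappa_\vartheta\mathbb I^v_t=\rho^v\mathbb I^v_t$.

The operator on the right of the first formula is multiplicative, being the exponential of a derivation composed with $\mathbf J$. It sends $g_i$ to $\rho_ig_i$ and fixes $g_0$, so it sends $g_v$ to $\rho^vg_v$. The first formula now follows from (5.1), and the second by differentiating at $\vartheta=0$. ∎

The factor $1-\rho_i^2$ agrees with [ARS, Section 2.2]. It is misprinted as $1-\rho_i$ in the first display of their Theorem 5.14.

## 6. Integration by parts

### 6.1 Linearization of the scalar product

**Lemma 6.1.** *Fix $i\ge1$ and write $\mathbf\Psi=\mathbf\Psi^{\mathbf{ii}}_{\mathbf 0}$. For all $\ell,\ell'\in T(\mathbb R^{d+1})$,*
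$$
\mathbf\Psi(\ell\sqcup\!\sqcup\ell')=(\mathbf\Psi\ell)\sqcup\!\sqcup\ell'+\ell\sqcup\!\sqcup(\mathbf\Psi\ell')+2\,\ell\diamond_i\ell'.
$$

*Proof.* By bilinearity, it suffices to treat two words $v,v'$. A term on the left is obtained by interleaving them, marking two adjacent letters $\mathbf i$, and replacing the marked pair by $\mathbf 0$. We sort these terms by the origin of the marked letters.

If both come from $v$, they are already adjacent in $v$. The choice then amounts to contracting a pair in $v$ and interleaving the result with $v'$. These terms sum to $(\mathbf\Psi v)\sqcup\!\sqcup v'$. In the same way, pairs from $v'$ contribute $v\sqcup\!\sqcup(\mathbf\Psi v')$.

Otherwise, the marked letters determine factorizations $v=p\mathbf iq$ and $v'=p'\mathbf iq'$. The pair is preceded by an arbitrary interleaving of $p$ and $p'$, and followed by an arbitrary interleaving of $q$ and $q'$. Its two letters may come in either order. These terms sum to $2\,v\diamond_iv'$. ∎

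**Corollary 6.2.** *Identity (2.5) holds for all $\ell,\ell'\in T(\mathbb R^{d+1})$.*

*Proof.* Put $P=[\ell]$ and $Q=[\ell']$, so that $PQ=[\ell\sqcup\!\sqcup\ell']$. Apply $\delta^i$ to $\mathbf D^i(PQ)=P\mathbf D^iQ+Q\mathbf D^iP$. All moments are finite by Proposition 5.1 and (F3), so (F2) gives
$$
2\int_0^T\mathbf D^i_sP\,\mathbf D^i_sQ\,ds=P\,\delta^i\mathbf D^iQ+Q\,\delta^i\mathbf D^iP-\delta^i\mathbf D^i(PQ).
$$
Evaluate the right-hand side with (2.4) and (2.2). The terms in $\mathbf\Lambda_i$ cancel, because letter counts add under shuffling. By Lemma 6.1, the remaining terms equal $2[\ell\diamond_i\ell']$. ∎

### 6.2 Integration by parts formula

Fix $\ell^G,\ell^F_1,\ell^F_2$ and $\ell^h_1,\dots,\ell^h_d$ in $T(\mathbb R^{d+1})$. Write $\ell\diamond\vec\ell^{\,h}=\sum_{i=1}^d\ell\diamond_i\ell^h_i$, and set
$$
\gamma=\ell^G\diamond\vec\ell^{\,h},\qquad \eta=\sum_{i=1}^d(\mathbf\Lambda_i-\mathbf\Psi^{\mathbf{ii}}_{\mathbf 0})\ell^h_i.
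$$

**Theorem 6.3** ([ARS, Theorem 6.8]). *Suppose that $[\ell^F_2]\ne0$ a.s., and let*
$$
G=[\ell^G],\qquad F=\frac{[\ell^F_1]}{[\ell^F_2]},\qquad h=\big(\mathbf D^i[\ell^h_i]\big)_{i=1,\dots,d}.
$$
*Assume that $\langle\mathbf DG,h\rangle_H\neq0$ a.s. and that $U:=F/\langle\mathbf DG,h\rangle_H$ belongs to $\mathbb D^{1,2}$. Then, for every $f\in C^1(\mathbb R)$ with bounded derivative,*
$$
\mathbb E[f'(G)F]=\mathbb E[f(G)\pi_T],
$$
*where $\pi_T\in\mathcal R$ is given by*
$$
\pi_T=\frac{[\ell^F_1]\,[\eta]}{[\ell^F_2]\,[\gamma]}
-\frac{[\ell^F_1\diamond\vec\ell^{\,h}]}{[\ell^F_2]\,[\gamma]}
+\frac{[\ell^F_1]\,[\ell^F_2\diamond\vec\ell^{\,h}]}{[\ell^F_2]^2\,[\gamma]}
+\frac{[\ell^F_1]\,[\gamma\diamond\vec\ell^{\,h}]}{[\ell^F_2]\,[\gamma]^2}. \tag{6.1}
$$

*Proof.* By (2.4) and (2.5), $h\in\operatorname{Dom}\delta$ and
$$
\delta(h)=[\eta],\qquad \langle\mathbf D[\ell],h\rangle_H=[\ell\diamond\vec\ell^{\,h}]\quad\text{for every }\ell. \tag{6.2}
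$$
In particular, $\langle\mathbf DG,h\rangle_H=[\gamma]$.

The variables $f(G)$, $\|h\|_H$, $[\eta]$ and $[\gamma]$ have moments of all orders. So (F1) and (F2) give
$$
\delta(f(G)h)=f(G)[\eta]-f'(G)[\gamma].
$$
Multiply by $U$ and take expectations. By duality, the left-hand side becomes $\mathbb E[f(G)\langle\mathbf DU,h\rangle_H]$. Since $U[\gamma]=F$, we obtain
$$
\mathbb E[f'(G)F]=\mathbb E\Big[f(G)\big(U[\eta]-\langle\mathbf DU,h\rangle_H\big)\Big]. \tag{6.3}
$$

Next, differentiate the identity $U[\ell^F_2][\gamma]=[\ell^F_1]$ using Lemma 3.1, and pair with $h$. By (6.2),
$$
\langle\mathbf DU,h\rangle_H\,[\ell^F_2][\gamma]+U\,[\ell^F_2\diamond\vec\ell^{\,h}]\,[\gamma]+U\,[\ell^F_2]\,[\gamma\diamond\vec\ell^{\,h}]=[\ell^F_1\diamond\vec\ell^{\,h}].
$$
Solving for $\langle\mathbf DU,h\rangle_H$ turns the weight in (6.3) into (6.1). Its denominators are a.s. nonzero, so it belongs to the algebra $\mathcal R$. ∎

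*Remark 6.4.* In [ARS] it is also assumed that $Uh\in\operatorname{Dom}\delta$. This is not needed here, because we apply $\delta$ to $f(G)h$ instead of $Uh$.
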